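\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp Asymptotics for Extreme Eigenvalues of Principal Minors of Sublinear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be a $p\times p$ white Wishart matrix with $n$ degrees of freedom. We study the largest and the smallest eigenvalue among all its $m\times m$ principal minors, assuming only that $m=o(p)$ and $m\log(p/m)=O(n)$. For $m\to\infty$ we obtain a three-term expansion of both statistics with an explicit constant. The coordinates of the optimal eigenvectors follow a Gaussian law from which an interval around zero has been removed. For $m=o(\sqrt{\log p}/\log\log p)$, and in particular for every fixed $m$, the two statistics have independent Gumbel limits. We also find the exact range of validity of the approximation of Cai, Jiang and Li, the analogous results for Wigner matrices, and the sharp number of Gaussian measurements needed for the restricted isometry property.
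\end{abstract}

\section{Introduction}

The extreme eigenvalues of one large random matrix are well understood. If $X$ is an $n\times p$ matrix of i.i.d.\ $N(0,1)$ variables and $n,p$ grow proportionally, the largest eigenvalue of $W=X^\top X$ has Tracy--Widom fluctuations \citep{J01}. In sparse problems of statistics and signal processing, only a few columns of $X$ act at a time. The relevant quantities are then the extreme eigenvalues of the principal minors $W_S=(w_{ij})_{i,j\in S}$, namely
\[
T=T_{m,n,p}=\max_{|S|=m}\lambda_{\max}(W_S),\qquad V=V_{m,n,p}=\min_{|S|=m}\lambda_{\min}(W_S).
\]

\citet{CJL} proved that
\begin{equation}\label{eq:cjl}
Z_n:=\frac{T-n}{\sqrt n}-2\sqrt{m\log p}\to0,\qquad Z_n':=\frac{V-n}{\sqrt n}+2\sqrt{m\log p}\to0
\end{equation}
in probability and with exponential moments. They assumed that $m$ is fixed and $\log p=o(\sqrt n)$, or that $m\to\infty$ with
\begin{equation}\label{eq:cjlrange}
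m=o\Big(\min\Big\{\frac{(\log p)^{1/3}}{\log\log p},\ \frac{n^{1/4}}{(\log n)^{3/2}(\log p)^{1/2}}\Big\}\Big).
\end{equation}

Several papers have followed. \citet{HKF} gave one-sided bounds for $m\log p=o(n)$, allowing non-Gaussian entries. \citet{FTWY} found a Gumbel limit for the Gaussian orthogonal ensemble (GOE) with $m$ fixed, and left the Wishart case for later work. \citet{JQ} obtained the limit law of $T$ for general entries when $m=2$ and $p=o(n^{1/7})$. Most recently, \citet{DJPY} determined the first-order limit of $T$ for fixed $m$ and sub-Gaussian entries, including the regime $n\asymp\log p$. For the GOE they proved that the maximum is $(2+o_P(1))\sqrt{m\log(p/m)}$ when $m\to\infty$ and $m=o(p)$.

\subsection{Compressed sensing matrices}

The restricted isometry constant \citep{CT} of the matrix $X/\sqrt n$ is
\[
\delta_m=\max\{T/n-1,\ 1-V/n\}.
\]
It governs sparse recovery. For instance, if $t\ge4/3$ and $\delta_{tk}<\sqrt{(t-1)/t}$, then $\ell_1$ minimization recovers every $k$-sparse signal from noiseless measurements \citep{CZ}. Upper bounds on $\delta_m$ were developed by \citet{CT}, \citet{BCT} and \citet{BT}. In this application $m$ is often a power of $p$, and $n$ is of order $m\log(p/m)$. Both features lie far outside \eqref{eq:cjlrange}.

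\subsection{Main results and organization of the paper}

We treat Gaussian entries and all $m=o(p)$ with $m\log(p/m)=O(n)$. Theorem~\ref{thm:main} locates $T$ and $V$ to third order and describes the optimal eigenvectors. For the GOE it adds two terms to the result of \citet{DJPY}. Theorem~\ref{thm:gumbel} gives the joint limit law for fixed or slowly growing $m$, which settles the Wishart question of \citet{FTWY}. Theorem~\ref{thm:conc} extends the concentration contained in \eqref{eq:cjl} to our whole range.

Section~\ref{sec:set} fixes the notation. Section~\ref{sec:res} states the results and their application, and Section~\ref{sec:proof} proves them. The supporting lemmas are proved in the Appendix.

\section{Problem settings}\label{sec:set}

Put
\[
L=\log(p/m),\qquad N=mL,\qquad I(x)=\tfrac12(x-1-\log x).
\]
We measure $T$ and $V$ on the large deviation scale of a $\chi^2_n$ variable, through
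\[
H^+=nI\big(\max\{T/n,1\}\big),\qquad H^-=nI\big(\min\{V/n,1\}\big).
\]
For $x>0$ and $q\in[0,1]$ let
\[
\theta(x)=\frac{2xI(x)}{(x-1)^2}\in(0,1),\qquad \phi_x(q)=\frac{I(1+q(x-1))}{I(x)},
\]
with $\theta(1)=1/2$ and $\phi_1(q)=q^2$. Then $\phi_x(0)=0$, $\phi_x(1)=1$ and
\begin{equation}\label{eq:phi}
\phi_x'(q)=\frac{xq}{\theta(x)\,(1+q(x-1))}.
\end{equation}
Thus $\phi_x(q)$ is smooth in $(x,q)$, with $\phi_x''>0$ and $\phi_x'(1)=1/\theta(x)$.

For $\theta\in(0,1)$ define
\begin{equation}\label{eq:Lambda}
s(\theta)=\min_{\kappa>0}\Big\{\kappa+\log\int_{z^2\ge\theta}e^{-\kappa z^2}dz\Big\},\qquad \Lambda(\theta)=1+s(\theta)-\tfrac12\log(\pi\theta).
\end{equation}
The function in braces is strictly convex and diverges at $0$ and $\infty$, so it has a unique minimizer $\kappa_\theta$. Let $\mu_\theta$ be the law with density proportional to $e^{-\kappa_\theta z^2}\one\{z^2\ge\theta\}$. Its second moment is $1$.

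Write $v_U$ for the restriction of a vector $v$ to the coordinates in $U$, and $\sigma$ for the uniform probability measure on the unit sphere of $\mathbb R^m$. For $v$ in that sphere, $\nu_v=m^{-1}\sum_i\delta_{\sqrt m\,v_i}$ is the empirical law of its rescaled coordinates. Set
\[
K_m(x)=\sigma\big\{v:\ \phi_x(\|v_U\|^2)\le|U|/m\ \text{ for all }U\subset\{1,\dots,m\}\big\}.
\]

Finally, let $\tilde W$ be a $p\times p$ GOE matrix, with $N(0,2)$ diagonal and $N(0,1)$ off-diagonal entries. Define $\tilde T$ and $\tilde V$ as $T$ and $V$, with $\tilde W$ in place of $W$.

\section{Main results}\label{sec:res}

All limits are taken as $p\to\infty$, with $m$ and $n$ depending on $p$.

\medskip\noindent{\bf Assumption 1.} $m\ge2$, $m/p\to0$ and $N/n\to\gamma\in[0,\infty)$.

\medskip\noindent
No upper bound on $n$ is imposed, and any sequence with $N=O(n)$ is covered by passing to subsequences. Let $\bar x_-\le1\le\bar x_+$ be the roots of $I(x)=\gamma$, and put $\theta_\pm=\theta(\bar x_\pm)$.

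\begin{theorem}\label{thm:main}
Suppose that Assumption 1 holds and $m\to\infty$. Then
\begin{equation}\label{eq:main}
H^\pm=m\log\frac pm+\Big(\frac m2-1\Big)\log\log\frac pm+\Lambda(\theta_\pm)\,m+o_P(m).
\end{equation}
If $v^+$ and $v^-$ are unit eigenvectors attaining $T$ and $V$, then $\nu_{v^\pm}\to\mu_{\theta_\pm}$ weakly in probability.
\end{theorem}

\begin{remark}
If $\gamma=0$, then $\theta_\pm=1/2$, $\Lambda(1/2)\approx1.131$, and Taylor expansion of $I$ gives
\[
T=n+2\sqrt{nH^+}+\big(\tfrac43+o_P(1)\big)N,\qquad V=n-2\sqrt{nH^-}+\big(\tfrac43+o_P(1)\big)N.
\]
All but $o_P(m)$ coordinates of $v^\pm$ then have modulus at least $(1-o(1))/\sqrt{2m}$. By contrast, the eigenvector of a fixed minor is uniform on the sphere.
\end{remark}

The limit law needs a further condition, which holds throughout \eqref{eq:cjlrange}.

\medskip\noindent{\bf Assumption 2.} $m=o(\sqrt{\log p}/\log\log p)$. Fixed $m$ is allowed.

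\begin{theorem}\label{thm:gumbel}
Suppose that Assumptions 1 and 2 hold. Let $x_-<1<x_+$ be the roots of $nI(x)=N$, and put
\[
a(x)=\log\Big[\binom pm\frac{K_m(x)\,(N/\theta(x))^{m/2-1}}{\sqrt{2x}\ \Gamma(m/2)}\Big].
\]
Then, for all real $y_+$ and $y_-$,
\[
\PP\big(H^+\le a(x_+)+y_+,\ H^-\le a(x_-)+y_-\big)\to\exp(-e^{-y_+}-e^{-y_-}).
\]
\end{theorem}

We do not obtain a limit law beyond Assumption 2. Concentration on the scale of \eqref{eq:cjl}, however, holds without it.

\begin{theorem}\label{thm:conc}
If $1\le m\le n$ and $m<p$, then $\mathrm{Var}(\sqrt T)\le2/L$. Under Assumption 1, $\E\exp(\alpha|T-\E T|/\sqrt n)\to1$ for every $\alpha>0$. Both statements also hold for $V$.
\end{theorem}

\subsection{Extensions}

The first corollary shows that the scales $(\log p)^{1/3}$ and $n^{1/4}$ in \eqref{eq:cjlrange} are not intrinsic to \eqref{eq:cjl}.

\begin{corollary}\label{cor:range}
Under Assumption 1, the two limits in \eqref{eq:cjl} both hold in probability if and only if
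\begin{equation}\label{eq:sharp}
m=o\Big(\frac{\log p}{(\log\log p)^2}\Big)\quad\text{and}\quad m\log p=o(\sqrt n).
\end{equation}
In that case $\E e^{\alpha|Z_n|}\to1$ and $\E e^{\alpha|Z_n'|}\to1$ for every $\alpha>0$.
\end{corollary}

Since $n$ may be arbitrarily large, the theorems pass to the GOE.

\begin{corollary}\label{cor:goe}
If $m\to\infty$ and $m=o(p)$, then
\[
\tilde T^2=4m\log\frac pm+2(m-2)\log\log\frac pm+4\Lambda(1/2)\,m+o_P(m),
\]
and the optimal eigenvector $\tilde v$ satisfies $\nu_{\tilde v}\to\mu_{1/2}$ weakly in probability. If $m\ge2$ satisfies Assumption 2, then $\tilde T^2/4-a(1)$ and $\tilde V^2/4-a(1)$ converge jointly to independent standard Gumbel variables.
\end{corollary}

For fixed $m$, the limit law of $\tilde T$ in Corollary~\ref{cor:goe} is Theorem 1 of \citet{FTWY}, and $K_m(1)$ is their constant $K_m$.

\subsection{Application to the construction of compressed sensing matrices}

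\begin{corollary}\label{cor:rip}
Let $2\le m=o(p)$, fix $\delta,\eps\in(0,1)$, and put
\[
n_*=\frac{2m\log(p/m)}{\delta-\log(1+\delta)}.
\]
Then $\PP(\delta_m<\delta)\to1$ if $n\ge(1+\eps)n_*$, and $\PP(\delta_m<\delta)\to0$ if $n\le(1-\eps)n_*$.
\end{corollary}

The sufficient half is a union bound of a familiar kind, and the threshold for fixed $m$ is due to \citet{DJPY}. The new part is necessity for every sublinear $m$. As an illustration, take $m=tk$ and $\delta=\sqrt{(t-1)/t}$. Numerically, $n_*$ is smallest near $t=1.85$, where it is about $23.1\,k\log(p/k)$. No sharper analysis of the Gaussian matrix can lower this constant for that recovery condition.

\section{Technical proofs}\label{sec:proof}

Assumption 1 is in force unless stated otherwise. It implies $L\to\infty$ and $m=o(n)$. Positive constants $c,C$ may depend on $\gamma$ and on parameters held fixed, but not on $m,n,p$. Inequalities are claimed for large $p$, and ``w.h.p.'' means with probability tending to one.

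\subsection{The strategy of the proofs}

A union bound over minors does not give the constant in \eqref{eq:main}. An extreme minor whose eigenvector is too uneven contains a smaller minor that is too extreme to occur. This leads to the constraints defining $K_m(x)$. For fixed $m$, such constraints were found by \citet{FTWY} and, in a more general form, by \citet{DJPY}. As $m\to\infty$, the constraints with $|U|$ close to $m$ force $mv_i^2\ge\theta-o(1)$ for most $i$. The most likely profile with this property is $\mu_\theta$, and this gives the upper bound in Theorem~\ref{thm:main}.

For the lower bound, a single-crossing argument shows that bounded approximations of $\mu_\theta$ satisfy all the constraints. We plant a vector with such a profile and study the likelihood ratio. Small overlaps are handled by a second moment, as in the detection theory of sparse spikes \citep{BMVVX,PWBM}. Large overlaps are handled conditionally on the planted minor, in the spirit of the size-biasing method of \citet{LPP}.

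For Theorem~\ref{thm:gumbel} we follow \citet{FTWY} in applying Poisson approximation after truncating smaller minors. The additional tools are a likelihood ratio bound for overlapping minors and a stability estimate for $K_m(x)$ that is uniform in $m$.

\subsection{Proof of the results in Section~\ref{sec:res}}

\subsubsection{Preliminaries}

We treat the two signs together, so fix one. Let $\lambda_S$ be the largest eigenvalue of $W_S$ for the sign $+$, and the smallest for the sign $-$. Let $v^S$ be a corresponding unit eigenvector, multiplied by a random sign. It is uniform on the sphere and independent of the eigenvalues of $W_S$. Put $H(S)=nI(\lambda_S/n)$ if $\lambda_S-n$ has the chosen sign, and $H(S)=0$ otherwise. Then $H^\pm=\max_{|S|=m}H(S)$. We write $X_S$ for the columns of $X$ indexed by $S$.

For $h>0$ let $x=x(h)$ be the root of $nI(x)=h$ for which $b=x-1$ has the chosen sign. Then
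\begin{equation}\label{eq:xh}
\frac{nb^2}{2x}=\frac h{\theta(x)},\qquad \frac{dx}{dh}=\frac{2x}{nb}.
\end{equation}
For $h\le2N$, $x(h)$ stays in a compact subset of $(0,\infty)$. Define
\[
G_k(h)=\frac{(h/\theta(x))^{k/2-1}}{\sqrt{2x}\ \Gamma(k/2)}\,e^{-h},\qquad x=x(h).
\]
Call $S$ \emph{$\eta$-regular} if $H(S)>0$ and every other eigenvalue of $W_S$ is within $\eta|\lambda_S-n|$ of $n$.

\begin{lemma}\label{lem:one}
The following hold uniformly in $|S|=k\le m$ and $h\ge kL/2$.
\begin{enumerate}
\item[(i)] $(\log G_k)'(h)=-1+O(1/L)$ and $\PP(H(S)>h)\le(1+o(1))G_k(h)$. The latter is an asymptotic equality if $k=1$.
\item[(ii)] If $k=m$, $\eta\to0$ and $\eta\sqrt L\to\infty$, then
\[
\PP(H(S)>h,\ S\text{ is not $\eta$-regular})\le Ce^{-c\eta^2N}G_m(h).
\]
\item[(iii)] If in addition $m\eta\to0$, then $\PP(H(S)>h,\ S\text{ is $\eta$-regular})=(1+o(1))G_m(h)$.
\end{enumerate}
\end{lemma}

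\begin{lemma}\label{lem:crude}
The expected number of sets $U$ with $1\le|U|\le m$ and $H(U)>|U|L+4m\log L$ tends to $0$.
\end{lemma}

Let $\mathcal G$ be the event that there is no such set. Then $\PP(\mathcal G)\to1$.

We record two elementary facts. First, let $S$ be $\eta$-regular, and put $v=v^S$ and $M=(W_S-n\Id)/(\lambda_S-n)$. Then
\[
(1+\eta)vv^\top-\eta\Id\preceq M\preceq(1-\eta)vv^\top+\eta\Id.
\]
For nonempty $U\subset S$, let $q_U$ be the largest eigenvalue of $M_U$. It follows that the other eigenvalues of $M_U$ are at most $\eta$, and that
\begin{equation}\label{eq:sub}
\big|q_U-\|v^S_U\|^2\big|\le\eta\,(1-\|v^S_U\|^2),\qquad H(U)=H(S)\,\phi_{\lambda_S/n}(q_U\vee0).
\end{equation}

Second, fix a level $h$, with $x=x(h)$ and $b=x-1$. For a unit vector $u\in\mathbb R^p$ let
\[
\ell_u=x^{-n/2}\exp\Big(\frac b{2x}\|Xu\|^2\Big).
\]
This is the likelihood ratio of the model in which the rows of $X$ have covariance $\Id+buu^\top$. Its conditional expectation given $X_U$ is the likelihood ratio of the marginal model. Hence, with $q=\|u_U\|^2$, $w=u_U/\sqrt q$ and $\beta=bq/(2+2bq)$,
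\begin{equation}\label{eq:lr}
\E[\ell_u\mid X_U]=(1+bq)^{-n/2}e^{\beta w^\top W_Uw}\le e^{H(U)}e^{-\beta(\lambda_U-w^\top W_Uw)}\le e^{H(U)}.
\end{equation}
The first inequality holds because $H(U)$ is the supremum of $-\frac n2\log(1+r)+\frac{r\lambda_U}{2(1+r)}$ over $r>-1$ of the chosen sign.

\subsubsection{Proof of Theorem~\ref{thm:main}}

Here $m\to\infty$. We write $\bar x=\bar x_\pm$, $\theta=\theta(\bar x)$ and $\phi=\phi_{\bar x}$.

We use the large deviation principle of \citet[Theorem 6.6]{BDG}. Under $\sigma$, the measures $\nu_v$ satisfy it in the weak topology, with speed $m$ and good rate function
\[
\cI(\nu)=D(\nu\,\|\,N(0,1))+\tfrac12(1-m_2(\nu))\quad\text{if }m_2(\nu)\le1,
\]
and $\cI(\nu)=\infty$ otherwise. Here $D$ is relative entropy and $m_2$ is the second moment.

Let $F_0$ be the set of laws carried by $\{z^2\ge\theta\}$, and let $\cI_*=\frac12\log(2\pi e)-s(\theta)$. For $\nu\in F_0$ with $m_2(\nu)\le1$, inserting the density of $\mu_\theta$ gives
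\[
\cI(\nu)=\cI_*+D(\nu\,\|\,\mu_\theta)+\kappa_\theta(1-m_2(\nu)).
\]
So $\mu_\theta$ is the unique minimizer of $\cI$ on $F_0$, with value $\cI_*$. The deterministic part of \eqref{eq:main} equals
\begin{equation}\label{eq:hstar}
h_*=m(L+1)+\Big(\frac m2-1\Big)\log L+\frac m2\log\frac{2e}\theta-m\cI_*.
\end{equation}
By Stirling's formula, $\log\binom pm=m(L+1)+o(m)$, and for $h=N+O(m\log L)$,
\begin{equation}\label{eq:count}
\binom pmG_m(h)=\exp\{h_*+m\cI_*-h+o(m)\}.
\end{equation}

\begin{proposition}\label{prop:up}
Let $F$ be a weakly closed set of laws, and let $r<\inf_{F\cap F_0}\cI$ be real. Then w.h.p.\ no set $S$ of size $m$ has both $\nu_{v^S}\in F$ and $H(S)>h_*+(\cI_*-r)m$.
\end{proposition}

\begin{proposition}\label{prop:low}
For every $\eps>0$, w.h.p.\ $H^\pm\ge h_*-3\eps m$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $F$ to be the set of all laws and $r=\cI_*-\eps$. The two propositions then give \eqref{eq:main}. Next let $F$ be the complement of an open neighborhood of $\mu_\theta$. Since $\cI$ is good, $\inf_{F\cap F_0}\cI>\cI_*+4\eps$ for some $\eps>0$. W.h.p., every $S$ with $\nu_{v^S}\in F$ then has $H(S)\le h_*-4\eps m<H^\pm$, and so is not optimal.
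\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:up}]
The closed sets $F_\rho=\{\nu:\nu(z^2<\theta-\rho)\le\rho\}$ decrease to $F_0$ as $\rho\downarrow0$. Since $\cI$ is good, we can fix $\rho\in(0,1/2)$ with $\inf_{F\cap F_\rho}\cI>r$. Put $h=h_*+(\cI_*-r)m$, which exceeds $N$, and put $\eta=L^{-1/4}$.

By Lemma~\ref{lem:one}(ii) and \eqref{eq:count}, the expected number of sets with $H(S)>h$ that are not $\eta$-regular is at most $\exp(Cm-cm\sqrt L)\to0$.

Suppose that $\mathcal G$ holds and that $S$ is $\eta$-regular with $H(S)>h$. Then $H(S)/N\to1$ and $\lambda_S/n\to\bar x$. Let $U$ index the $m-\lfloor\rho m\rfloor$ coordinates of $v=v^S$ of largest modulus. By \eqref{eq:sub} and $\mathcal G$, we have $\phi(\|v_U\|^2)\le1-\rho+o(1)$. Convexity gives $\phi(q)\ge1-(1-q)/\theta$, so $\|v_{S\setminus U}\|^2\ge\theta\rho-o(1)$. Thus the average of $mv_i^2$ over $S\setminus U$ is at least $\theta-o(1)$. The same lower bound then holds for each $mv_i^2$ with $i\in U$. Hence $\nu_v\in F_\rho$.

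It remains to exclude sets with $H(S)>h$ and $\nu_{v^S}\in F\cap F_\rho$. By independence, Lemma~\ref{lem:one}(i), \eqref{eq:count} and the large deviation upper bound, their expected number is at most
\[
e^{rm+o(m)}\,\sigma\{v:\nu_v\in F\cap F_\rho\}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
The next lemma supplies the vectors to be planted.

\begin{lemma}\label{lem:profile}
For each $\eps>0$ there are $K\ge1$ and Borel subsets $B=B_m$ of the unit sphere of $\mathbb R^m$, invariant under permutations and sign changes of the coordinates, with the following properties for large $m$.
\begin{enumerate}
\item[(i)] $\sigma(B)\ge e^{-(\cI_*+\eps)m}$, and $\theta\le mv_i^2\le K$ for all $v\in B$ and all $i$.
\item[(ii)] For each $\rho\in(0,1)$ there is $\delta>0$ such that $\phi(\|v_U\|^2)\le1-(1+\delta)j/m$ whenever $v\in B$ and $|U|=m-j\ge\rho m$.
\end{enumerate}
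\end{lemma}

Let $\pi$ be the law of a vector in $\mathbb R^p$ whose support is a uniform $m$-set and whose restriction to that set is uniform on $B$. Put
\[
h=h_*-(\tfrac12+2\eps)m,\qquad J=\{nx(h'):h\le h'\le h+1\},\qquad P_0=\PP(\chi_n^2\in J).
\]
Below, $x$, $b$ and $\ell_u$ refer to this $h$. Lemma~\ref{lem:one}(i) with $k=1$ gives $P_0\ge ce^{-h}/\sqrt N$. Also $\ell_u\ge e^h$ when $\|Xu\|^2\in J$. Therefore
\begin{equation}\label{eq:tilt}
P_0^{-1}\one\{\|Xu\|^2\in J\}\le C\sqrt N\,\ell_u.
\end{equation}

Define a law $\QQ$ by drawing $v\sim\pi$ and then drawing $X$ conditionally on $\|Xv\|^2\in J$. Let $S$ be the support of $v$. The law of $X$ under $\QQ$ has density
\[
Y=P_0^{-1}\int\one\{\|Xu\|^2\in J\}\,\pi(du)
\]
with respect to $\PP$. Let $k=|S\cap\mathrm{supp}(u)|$. Write $Y=Y_1+Y_2$, where $Y_1$ is the part of the integral with $k<\rho m$. The constant $\rho$ is chosen in Step 1.

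\medskip\noindent{\bf Step 1: the estimate of $Y_1$.} We use a two-point bound.

\begin{lemma}\label{lem:two}
Let $n\ge2$, and let $u,v$ be unit vectors with $R=\langle u,v\rangle\in(-1,1)$. The joint density of $(\|Xu\|^2,\|Xv\|^2)$ at $(t,t')$, divided by the product of the marginal densities, is at most
\[
(1-R^2)^{-1/2}\exp\Big\{\frac{R^2(\sqrt{tt'}-n+1)^2}{2(n-1)(1-R^2)}\Big\}.
\]
\end{lemma}

For $t,t'\in J$ and $|R|\le1/2$, this is at most $e^{C_1NR^2}$ for some $C_1\ge1$, by \eqref{eq:xh}. Take $\rho=1/(2C_1K^2)$. If $k<\rho m$, then $|R|\le Kk/m\le1/2$ and $C_1NR^2\le kL/2$. Thus, for independent $u,v\sim\pi$,
\[
\E_\QQ Y_1\le\E\big[e^{C_1NR^2}\one\{k<\rho m\}\big].
\]
Given the moduli of all coordinates, $R$ is a sum of independent symmetric signs with total squared weight at most $K^2k/m^2$. If $k\le m/L^2$, the sub-Gaussian bound shows that the conditional expectation of $e^{C_1NR^2}$ is at most $(1-2C_1K^2/L)^{-1/2}$. Each value $k>m/L^2$ has probability at most $\binom mk(m/p)^k\le(eL^2e^{-L})^k$. Consequently,
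\begin{equation}\label{eq:Y1}
\E_\QQ Y_1\le1+o(1)+\sum_{k\ge1}(eL^2e^{-L/2})^k=1+o(1).
\end{equation}

\medskip\noindent{\bf Step 2: the estimate of $Y_2$.} We first describe the planted minor.

\begin{lemma}\label{lem:plant}
There is an event $\cE$, determined by $(v,X_S)$ and with $\QQ(\cE)\to1$, on which the following hold with deterministic error bounds. The set $S$ is $CL^{-1/2}$-regular,
\[
\lambda_S-n=(1+o(1))nb,\qquad H(S)=h+m/2+o(m),
\]
and $N\big|q_U-\|v_U\|^2\big|=o(jL+m)$ uniformly over nonempty $U\subset S$, where $j=|S\setminus U|$.
\end{lemma}

Work on $\cE$, and fix $U\subset S$ with $|U|=k=m-j\ge\rho m$. All errors below are uniform in $U$. By \eqref{eq:sub}, \eqref{eq:phi} and Lemma~\ref{lem:profile}(ii),
\begin{equation}\label{eq:drop}
H(S)-H(U)=H(S)\int_{q_U}^1\phi'_{\lambda_S/n}(q)\,dq=(1+o(1))N[1-\phi(q_U)]\ge(1+\delta)jL-o(jL+m).
\end{equation}

Consider a vector $u$ in the support of $\pi$ with $S\cap\mathrm{supp}(u)=U$. Both $q=\|u_U\|^2$ and $\|v_U\|^2$ are at least $q_0=\max\{\theta\rho,1-Kj/m\}$. In \eqref{eq:lr}, let $w_1$ be the component of $w$ along the top eigenvector of $M_U$. The other eigenvalues of $M_U$ are at most $CL^{-1/2}$. Hence, for every $q\ge q_0$,
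\begin{align*}
\beta(\lambda_U-w^\top W_Uw)&\ge\beta(\lambda_S-n)(q_U-CL^{-1/2})(1-w_1^2)\\
&=(1+o(1))\,\frac{nb^2}{2x}\,\frac{xq}{1+bq}\,\|v_U\|^2\,(1-w_1^2)\ \ge\ A(1-w_1^2),
\end{align*}
where $A=(N/\theta)e^{-Cj/m-o(1)}$ by \eqref{eq:xh}.

Under $\sigma$, the vector $w$ is uniform on the sphere of $\mathbb R^k$ and independent of $q$. So $1-w_1^2$ has the $\mathrm{Beta}(\frac{k-1}2,\frac12)$ law. Splitting its range at $1/2$ and using Stirling's formula, we get
\[
\E e^{-A(1-w_1^2)}\le\Gamma(k/2)A^{-(k-1)/2}+e^{-A/2}\le\Big(\frac\theta{2eL}\Big)^{(m-1)/2}e^{o(jL+m)}.
\]
The number of supports meeting $S$ in $m-j$ points is at most
\[
\binom mj\binom pj\le e^{jL}(em/j)^{2j}\le e^{jL+4\sqrt{jm}}=e^{jL+o(jL+m)}.
\]

Given $(v,X_S)$, the other columns of $X$ are standard Gaussian under $\QQ$. We apply \eqref{eq:tilt} and \eqref{eq:lr}, enlarge $B$ to $\{q\ge q_0\}$, and use \eqref{eq:drop} with the last two displays. On $\cE$ this gives
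\begin{align*}
\E_\QQ[Y_2\mid v,X_S]&\le\frac{C\sqrt N\,e^{H(S)}}{\binom pm\sigma(B)}\Big(\frac\theta{2eL}\Big)^{(m-1)/2}\sum_{j=0}^me^{-\delta jL+o(jL+m)}\\
&\le\exp\{H(S)-h_*+\eps m+o(m)\}=e^{-\eps m+o(m)}.
\end{align*}
The second line uses \eqref{eq:hstar}, Lemma~\ref{lem:profile}(i) and Lemma~\ref{lem:plant}.

\medskip\noindent{\bf Step 3: conclusion.} Together with \eqref{eq:Y1}, this shows that $\E_\QQ[Y\one_\cE]\le1+o(1)$. On $\cE$ we have $H^\pm\ge H(S)\ge h_*-3\eps m$. By change of measure and the Cauchy--Schwarz inequality,
\[
\PP(H^\pm\ge h_*-3\eps m)\ge\E_\QQ[Y^{-1}\one_\cE]\ge\frac{\QQ(\cE)^2}{\E_\QQ[Y\one_\cE]}\ge1-o(1).\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:gumbel}}

Now write $\phi=\phi_{x(N)}$, $\psi=\phi^{-1}$ and $K_m=K_m(x(N))$. We have $c\le\phi''\le C$, $\phi(0)=\phi'(0)=0$ and $\phi(1)=1$. Hence, uniformly for $\alpha\in[0,1]$,
\begin{equation}\label{eq:psi}
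\phi'(q)\asymp q,\quad\psi(\alpha)\asymp\sqrt\alpha,\quad1-\psi(\alpha)\asymp1-\alpha,\quad\psi(\alpha)-\alpha\ge c\sqrt\alpha\,(1-\alpha).
\end{equation}
For a set $U$ we write $\alpha=|U|/m$. For real $\delta$, let $\cS(\delta)$ be the set of unit vectors $v\in\mathbb R^m$ with
\[
\|v_U\|^2\le\psi(\alpha)+\delta(1-\alpha)\quad\text{for all nonempty }U.
\]
Thus $K_m=\sigma(\cS(0))$.

\begin{lemma}\label{lem:stab}
We have $K_m\ge e^{-Cm}$. If $\delta>0$ and $\delta m\log(em)\to0$, then $\sigma(\cS(\pm\delta))=(1+o(1))K_m$.
\end{lemma}

By Assumption 2, $m\log L=o(\sqrt L)$ and $\log(em)\le\log L$. So we can choose $\eta$ with
\[
\eta\sqrt L\to\infty,\qquad \eta\,m\log L\to0.
\]
Put $h=a(x(N))+y$, where $y=y_\pm$. Lemma~\ref{lem:stab} gives $h=N+O(m\log L)$. By the definition of $a$ and Lemma~\ref{lem:one}(i),
\begin{equation}\label{eq:mean}
\binom pmK_mG_m(h)=e^{a(x(N))-N}\,e^{-(h-N)(1+O(1/L))}\to e^{-y}.
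\end{equation}
For $|S|=m$ define
\[
A_S^\pm=\{h<H(S)\le N+4m\log L,\ \ S\text{ is $\eta$-regular},\ \ v^S\in\cS(-2\eta)\}.
\]
Lemmas~\ref{lem:one}(iii), \ref{lem:crude} and \ref{lem:stab}, with \eqref{eq:mean}, give $\binom pm\PP(A_S^\pm)\to e^{-y}$.

Suppose that $S$ is $\eta$-regular with $H(S)=N+O(m\log L)$. Then $\lambda_S/n=x(N)+O(\log L/L)$ by \eqref{eq:xh}. So \eqref{eq:sub} yields
\begin{equation}\label{eq:sub2}
H(U)=N\phi(q_U\vee0)+O(m\log L)\qquad(\emptyset\ne U\subset S).
\end{equation}
For nonempty proper subsets $U$ we shall also use $\sqrt\alpha(1-\alpha)\ge1/(2m)$.

\medskip\noindent{\bf Step 1: reduction to the events $A_S^\pm$.} The expected number of sets with $H(S)>h$ that are not $\eta$-regular is at most $Ce^{-c\eta^2N}/K_m\to0$.

Suppose that $\mathcal G$ holds and that $S$ is $\eta$-regular with $H(S)>h$. By \eqref{eq:sub2}, $\phi(q_U\vee0)\le\alpha+C\log L/L$. For proper $U$, convexity and \eqref{eq:psi} give
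\[
q_U\le\psi(\alpha)+\frac{C\log L}{L\sqrt\alpha}\le\psi(\alpha)+\frac{Cm\log L}L(1-\alpha)\le\psi(\alpha)+\eta(1-\alpha).
\]
By \eqref{eq:sub}, $1-\|v^S_U\|^2\ge(1-\eta)(1-q_U)$. Since $\psi(\alpha)\ge\alpha$, it follows that $v^S\in\cS(2\eta)$. By Lemma~\ref{lem:stab} and \eqref{eq:mean}, the expected number of sets with $H(S)>h$ and $v^S\in\cS(2\eta)\setminus\cS(-2\eta)$ tends to $0$. Hence $\{H^\pm>h\}$ and $\bigcup_SA_S^\pm$ differ by an event of probability $o(1)$.

\medskip\noindent{\bf Step 2: overlapping minors.} Let $U$ be a nonempty proper subset of $S$, and let $j=m-|U|$. On $A_S^\pm$, \eqref{eq:sub} gives
\[
q_U\le\eta+(1-\eta)[\psi(\alpha)-2\eta(1-\alpha)]\le\psi(\alpha)-\tfrac12\eta(1-\alpha).
\]
The right side is at least $\psi(\alpha)/2$. By \eqref{eq:psi}, $\phi(q_U\vee0)\le\alpha-c\eta/m$. Since $m\log L=o(\eta L)$, \eqref{eq:sub2} shows that
\begin{equation}\label{eq:slack}
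H(U)\le|U|L-c\eta L\quad\text{on }A_S^\pm.
\end{equation}

Use $\ell_u$ at the present level $h$, for unit vectors $u$ supported on $S$. On $A_S^\pm$, if $\langle u,v^S\rangle^2\ge1-1/N$, then $u^\top Mu\ge1-2/N$. For such $u$,
\[
\log\ell_u\ge h-nb^2/(xN)\ge h-C.
\]
These vectors have $\sigma$-measure at least $(c/\sqrt N)^m\ge L^{-Cm}$. Therefore $\one_{A_S^\pm}\le L^{Cm}e^{-h}\int\ell_u\,\sigma(du)$. The inequality in \eqref{eq:slack} depends only on $X_U$, so \eqref{eq:lr} gives
\begin{equation}\label{eq:cond}
\PP(A_S^\pm\mid X_U)\le L^{Cm}e^{|U|L-c\eta L-h}\le L^{Cm}e^{-jL-c\eta L}.
\end{equation}

\medskip\noindent{\bf Step 3: Poisson approximation.} On $A_S^+$, the smallest eigenvalue of $W_S$ is $n+o(\sqrt{nN})$. So $A_S^+$ and $A_S^-$ are disjoint. Put $A_S=A_S^+\cup A_S^-$. Then $\sum_S\PP(A_S)\to e^{-y_+}+e^{-y_-}$.

Each $A_S$ is independent of the family $\{A_{S'}:S'\cap S=\emptyset\}$. Theorem 1 of \citet{AGG} therefore gives
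\[
\Big|\PP\Big(\bigcap_SA_S^c\Big)-e^{-\sum_S\PP(A_S)}\Big|\le\sum_{S\cap S'\ne\emptyset}\PP(A_S)\PP(A_{S'})+\sum_{S\cap S'\ne\emptyset,\ S\ne S'}\PP(A_S\cap A_{S'}).
\]
The first sum is $O(m^2/p)$. For each $S$, at most $(mp)^j\le m^{2m}e^{jL}$ sets $S'$ have $|S'\setminus S|=j$. Apply \eqref{eq:cond} to $S'$ with $U=S\cap S'$. The second sum is then at most $L^{Cm}e^{-c\eta L}\to0$. With Step 1, this proves the theorem.\qed

\subsubsection{Proofs of Theorem~\ref{thm:conc} and the corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
We use the hypercontractive method for variance bounds; see \citet{Ch}. Let $f(X)$ be $\sqrt T$ or $\sqrt V$. It is the maximum or minimum of $\|Xv\|$ over $m$-sparse unit vectors, so it is $1$-Lipschitz. Almost everywhere, $\nabla f=Xvv^\top/\|Xv\|$ for an optimal $v$. Let $g_i(X)$ be the norm of the $i$th column of $\nabla f$. Then $\sum_ig_i^2=1$, and $\PP(g_i\ne0)\le m/p$ by symmetry.

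Let $X_r=rX+\sqrt{1-r^2}X'$, where $X'$ is an independent copy of $X$. The Gaussian covariance identity, Nelson's inequality $\E[g(X)g(X_r)]\le\|g\|_{1+r}^2$ and H\"older's inequality give
\[
\mathrm{Var}f=\int_0^1\E\langle\nabla f(X),\nabla f(X_r)\rangle\,dr\le\int_0^1\sum_i\|g_i\|_{1+r}^2\,dr\le\int_0^1e^{-L(1-r)/(1+r)}dr\le\frac2L.
\]

Put $\xi=f-\E f$. Gaussian concentration gives $\PP(|\xi|>t)\le2e^{-t^2/2}$. Under Assumption 1, this and Lemma~\ref{lem:crude} give $\E f\le C\sqrt n$. Hence
\[
|f^2-\E f^2|/\sqrt n\le C|\xi|+(\xi^2+\E\xi^2)/\sqrt n.
\]
The right side tends to $0$ in probability, and each of its exponential moments is eventually bounded. Uniform integrability finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
Every subsequence has a further subsequence on which $m$ is constant or tends to infinity. Theorems~\ref{thm:main} and \ref{thm:gumbel} therefore give
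\[
H^\pm-m\log p=m\big(\tfrac12\log L-\log m+O_P(1)\big)-\log L.
\]
Put $D_\pm=2\sqrt{H^\pm}-2\sqrt{m\log p}$. If $m\le(\log p)^{3/4}$, then $D_\pm=o_P(1)$. If $m>(\log p)^{3/4}$, then w.h.p.\ $-D_\pm\asymp\sqrt{m/\log p}\,\log m$. So $D_\pm\le o_P(1)$ always, and $D_\pm=o_P(1)$ exactly when the first condition in \eqref{eq:sharp} holds.

On compact subsets of $(0,\infty)$, the function $x-1-2\,\mathrm{sgn}(x-1)\sqrt{I(x)}$ lies between two positive multiples of $I(x)$. Hence w.h.p.
\[
Z_n=D_++R_+,\qquad Z_n'=-D_-+R_-,\qquad 0<R_\pm\asymp N/\sqrt n.
\]
Thus \eqref{eq:sharp} is sufficient. Conversely, $Z_n'=o_P(1)$ forces $D_-=o_P(1)$ and $N=o(\sqrt n)$. The former gives the first condition in \eqref{eq:sharp}, so $L\sim\log p$, and the second condition follows.

Under \eqref{eq:sharp}, Theorem~\ref{thm:conc} shows that $\E Z_n$ and $\E Z_n'$ tend to $0$. The same theorem then gives the exponential moments.
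\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:goe}]
Fix $(m,p)$ and let $n\to\infty$. Then $(W-n\Id)/\sqrt n$ converges in law to $\tilde W$. So $(H^+,H^-)$ converges in law to $((\tilde T\vee0)^2/4,(\tilde V\wedge0)^2/4)$. The optimal eigenvector also converges in law up to sign, since its limit is almost surely unique up to sign. Moreover $a(x_\pm)\to a(1)$, because the boundary of the set defining $K_m(1)$ has measure zero. Now choose $n=n(p)\ge N^2$ so large that all these errors, measured in the Prokhorov metric for the laws, are at most $1/p$. Then apply Theorems~\ref{thm:main} and \ref{thm:gumbel} with $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rip}]
Passing to subsequences, assume that $N/n\to\gamma\in[0,\infty]$ and that $m$ is constant or tends to infinity. If $\gamma<\infty$, the theorems give $T/n\to\bar x_+$ and $V/n\to\bar x_-$ in probability. Since $I(1-t)\ge I(1+t)$ for $0\le t<1$, we get $\delta_m\to\bar x_+-1$. This limit is below $\delta$ if $\gamma<I(1+\delta)=N/n_*$, and above $\delta$ if $\gamma>N/n_*$.

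If $\gamma=\infty$, note that $p\,\PP(\chi_1^2>L)/m\to\infty$. So w.h.p.\ the first row of $X$ has $m$ entries whose squares exceed $L$. Then $T/n\ge N/n\to\infty$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Amos(1974)]{Amos} Amos, D.~E. (1974). Computation of modified Bessel functions and their ratios. \emph{Math. Comp.} 28, 239--251.
\bibitem[Arratia et~al.(1989)]{AGG} Arratia, R., Goldstein, L. and Gordon, L. (1989). Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17, 9--25.
\bibitem[Bah and Tanner(2010)]{BT} Bah, B. and Tanner, J. (2010). Improved bounds on restricted isometry constants for Gaussian matrices. arXiv:1003.3299.
\bibitem[Banks et~al.(2016)]{BMVVX} Banks, J., Moore, C., Verzelen, N., Vershynin, R. and Xu, J. (2016). Information-theoretic bounds and phase transitions in clustering, sparse PCA, and submatrix localization. arXiv:1607.05222.
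\bibitem[Ben~Arous et~al.(2001)]{BDG} Ben Arous, G., Dembo, A. and Guionnet, A. (2001). Aging of spherical spin glasses. \emph{Probab. Theory Related Fields} 120, 1--67.
\bibitem[Blanchard et~al.(2011)]{BCT} Blanchard, J.~D., Cartis, C. and Tanner, J. (2011). Compressed sensing: how sharp is the restricted isometry property? \emph{SIAM Rev.} 53, 105--125.
\bibitem[Cai et~al.(2021)]{CJL} Cai, T.~T., Jiang, T. and Li, X. (2021). Asymptotic analysis for extreme eigenvalues of principal minors of random matrices. \emph{Ann. Appl. Probab.} 31, 2953--2990. arXiv:1905.08757.
\bibitem[Cai and Zhang(2014)]{CZ} Cai, T.~T. and Zhang, A. (2014). Sparse representation of a polytope and recovery of sparse signals and low-rank matrices. \emph{IEEE Trans. Inform. Theory} 60, 122--132.
\bibitem[Cand\`es and Tao(2005)]{CT} Cand\`es, E.~J. and Tao, T. (2005). Decoding by linear programming. \emph{IEEE Trans. Inform. Theory} 51, 4203--4215.
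\bibitem[Chatterjee(2014)]{Ch} Chatterjee, S. (2014). \emph{Superconcentration and Related Topics}. Springer.
\bibitem[Davidson and Szarek(2001)]{DS} Davidson, K.~R. and Szarek, S.~J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, 317--366. North-Holland.
\bibitem[Dong et~al.(2026)]{DJPY} Dong, Z., Jiang, T., Pham, T. and Yao, J. (2026). Extreme principal minors of Wishart and deformed GOE matrices. arXiv:2608.13154.
\bibitem[Feng et~al.(2022)]{FTWY} Feng, R., Tian, G., Wei, D. and Yao, D. (2022). Principal minors of Gaussian orthogonal ensemble. arXiv:2205.05732.
\bibitem[Hu et~al.(2023)]{HKF} Hu, J., Keita, S. and Fu, K. (2023). Extreme eigenvalues of principal minors of random matrix with moment conditions. arXiv:2306.08335.
\bibitem[Jiang and Qi(2024)]{JQ} Jiang, T. and Qi, Y. (2024). Largest eigenvalues of principal minors of deformed Gaussian orthogonal ensembles and Wishart matrices. arXiv:2410.15160.
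\bibitem[Johnstone(2001)]{J01} Johnstone, I.~M. (2001). On the distribution of the largest eigenvalue in principal components analysis. \emph{Ann. Statist.} 29, 295--327.
\bibitem[Lyons et~al.(1995)]{LPP} Lyons, R., Pemantle, R. and Peres, Y. (1995). Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.} 23, 1125--1138.
\bibitem[Muirhead(1982)]{Mu} Muirhead, R.~J. (1982). \emph{Aspects of Multivariate Statistical Theory}. Wiley.
\bibitem[Perry et~al.(2018)]{PWBM} Perry, A., Wein, A.~S., Bandeira, A.~S. and Moitra, A. (2018). Optimality and sub-optimality of PCA I: spiked random matrix models. arXiv:1807.00891.
\end{thebibliography}

\appendix
\begin{center}{\Large\bf Appendix}\end{center}

\section{Auxiliary results on Wishart matrices}

We quote two standard facts. First, the ordered eigenvalues of a $k\times k$ white Wishart matrix with $n\ge k$ degrees of freedom have density
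\begin{equation}\label{eq:joint}
\frac{\pi^{k/2}2^{-kn/2}}{\prod_{i=1}^k\Gamma(\frac i2)\Gamma(\frac{n-i+1}2)}\prod_it_i^{(n-k-1)/2}e^{-t_i/2}\prod_{i<l}(t_i-t_l),\qquad t_1>\dots>t_k>0;
\end{equation}
see \citet[Section 3.2]{Mu}.

Second, with probability at least $1-2e^{-r^2/2}$, all singular values of an $n\times k$ standard Gaussian matrix are within $\sqrt k+r$ of $\sqrt n$ \citep[Theorem II.13]{DS}. So if $W'$ is a white Wishart matrix of size at most $m$, with $n$ or $n-1$ degrees of freedom, then
\begin{equation}\label{eq:ds}
\PP\big(\|W'-n\Id\|>C\sqrt n(\sqrt m+r)\big)\le2e^{-r^2/2},\qquad0\le r\le\sqrt n.
\end{equation}

\section{Proofs of lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Let $x=x(h)$, $b=x-1$ and $t=nx$. Let $t_i'$ be the eigenvalues of a $(k-1)\times(k-1)$ Wishart matrix with $n-1$ degrees of freedom. Put
\[
\zeta_i=(t_i'-n)/(nb),\qquad \Pi=\prod_i(1-\zeta_i)_+ .
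\]
The exponent $(n-k-1)/2$ in \eqref{eq:joint} is the same for $(k-1,n-1)$ as for $(k,n)$. Separating the extreme eigenvalue, we find that $\lambda_S$ has density
\[
\frac{\sqrt\pi}{\Gamma(k/2)}\,f_n(t)\,(2t)^{-(k-1)/2}\,|nb|^{k-1}\,\E\Pi,
\]
where $f_n$ is the $\chi_n^2$ density. By Stirling's formula, $f_n(t)=(1+o(1))t^{-1}\sqrt{n/(4\pi)}\,e^{-h}$ uniformly in $t$. By \eqref{eq:xh}, $H(S)$ thus has density $(1+o(1))G_k(h)\,\E\Pi$ on $(0,\infty)$. Restricting to $\eta$-regular sets inserts the indicator of $\max_i|\zeta_i|\le\eta$ into the expectation.

At $h=kL/2$, \eqref{eq:xh} gives $\min\{nb^2,n|b|\}\ge ckL$. This persists for larger $h$, because $|b|$ increases with $h$. Differentiating, we obtain
\[
(\log G_k)'(h)=-1+\frac{(k-2)\theta(x)}h-\frac{k-1}{nb}=-1+O(1/L).
\]
In particular $\int_h^\infty G_k=(1+o(1))G_k(h)$.

Next, $\Pi\le e^{-\sum\zeta_i}$, and $\sum t_i'$ has the law $\chi_d^2$ with $d=(k-1)(n-1)$. Since $\log\E e^{s(\chi_d^2-d)}\le2ds^2$ for $|s|\le1/4$,
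\[
\E\Pi^2\le\exp\Big(\frac{8k}{nb^2}+\frac{2k}{n|b|}\Big)=1+O(1/L).
\]
As $\Pi=1$ when $k=1$, this proves (i).

For $k=m$ we have $n|b|\ge c\sqrt{nN}$. So \eqref{eq:ds} gives $\PP(\max|\zeta_i|>\eta)\le2e^{-c\eta^2N}$, and the Cauchy--Schwarz inequality proves (ii). If $\max|\zeta_i|\le\eta$, then $\Pi=e^{O(m\eta)}$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
For $k\le m$ we have $\binom pk\le e^{kL}(em/k)^k\le e^{kL+m}$ and $G_k(kL)\le(CL)^{k/2}e^{-kL}$. Lemma~\ref{lem:one}(i) gives $G_k(kL+4m\log L)\le L^{-2m}G_k(kL)$. The expected number is therefore at most $2me^m(CL)^{m/2}L^{-2m}\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Take $\theta<\theta_1<\theta_2<1<K/2$. In \eqref{eq:Lambda}, restrict the integral to $\theta_2\le z^2\le K/2$, and call the resulting minimum and minimizer $s'$ and $\kappa'$. The convex functions being minimized converge pointwise to the original one as $\theta_2\downarrow\theta$ and $K\uparrow\infty$. So we may fix the parameters in such a way that $\kappa'>0$ exists and $s'>s(\theta)-\eps/2$.

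Let $z$ have density proportional to $e^{-\kappa'z^2}$ on the restricted set. Then $\E z^2=1$. The density $f$ of $z^2$ is proportional to $y^{-1/2}e^{-\kappa'y}$ on $[\theta_2,K/2]$. Let $y(\alpha)$ be its decreasing quantile function, and put $\psi_0(\alpha)=\int_0^\alpha y(t)\,dt$. We claim that
\begin{equation}\label{eq:major}
\phi(\psi_0(\alpha))<\alpha\qquad(0<\alpha<1).
\end{equation}

The function $y^*=(\phi^{-1})'$ decreases from $\infty$ to $\theta$ and has integral $1$. By \eqref{eq:phi}, at $\alpha=\phi(q)$ it equals $(\theta/\bar x)(1/q+\bar x-1)$. It is therefore the decreasing quantile function of the density
\[
f^*(y)=\frac{\theta\bar x}{y\,(\bar xy-\theta(\bar x-1))^2},\qquad y\ge\theta.
\]
On $[\theta_2,K/2]$, the function
\[
\log(f/f^*)=\text{const}+\tfrac12\log y+2\log(\bar xy-\theta(\bar x-1))-\kappa'y
\]
is strictly concave. Elsewhere in $[\theta,\infty)$ we have $f=0<f^*$. Hence $f-f^*$ has the sign pattern $-,+,-$ on $[\theta,\infty)$. The tail difference $\int_y^\infty(f-f^*)$ vanishes at $\theta$ and at $\infty$, so it is first positive and then negative. Equivalently, $y(\alpha)-y^*(\alpha)$ is first negative and then positive on $(0,1)$. Its integral is zero, so $\psi_0<\phi^{-1}$ on $(0,1)$. This proves \eqref{eq:major}.

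Let $B$ consist of the unit vectors with $\theta_1\le mv_i^2\le K$ for all $i$ and $\|v_U\|^2\le\psi_0(|U|/m)+\tau_m$ for all $U$. Let $\mathbf z\in\mathbb R^m$ have i.i.d.\ coordinates distributed as $z$. If $\tau_m\to0$ slowly enough, the Glivenko--Cantelli theorem shows that w.h.p.
\[
\mathbf z/\|\mathbf z\|\in B\quad\text{and}\quad\big|\|\mathbf z\|^2/m-1\big|\le\tau_m.
\]
At such points the density of $\mathbf z$ is at most $e^{-ms'+o(m)}$, while the standard Gaussian density is $(2\pi e)^{-m/2}e^{o(m)}$. Hence $\sigma(B)\ge e^{ms'}(2\pi e)^{-m/2}e^{o(m)}$, which gives (i).

Since $\theta_1\phi'(1)>1$, there is a small $\rho'>0$ with $\theta_1\phi'(1-K\rho')>1$. For $j\le\rho'm$, (ii) follows from
\[
1-\phi(\|v_U\|^2)\ge\phi'(1-K\rho')\,\theta_1j/m.
\]
For $\rho\le|U|/m\le1-\rho'$, it follows from \eqref{eq:major} and compactness.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
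We may assume that $R>0$. Let $\omega$ be uniform on the sphere of $\mathbb R^n$, and put $\Phi(z)=\E e^{z\omega_1}$. Average the Gaussian density of $(Xu,Xv)$ over the two directions. The ratio in question becomes
\[
(1-R^2)^{-n/2}\exp\Big\{-\frac{R^2(t+t')}{2(1-R^2)}\Big\}\,\Phi(z),\qquad z=\frac{R\sqrt{tt'}}{1-R^2}.
\]
The function $\Phi$ solves $\Phi''+(n-1)\Phi'/z=\Phi$. Put $r=\Phi'/\Phi\in[0,1)$. Then $r'=1-r^2-(n-1)r/z$, and $r'>0$ because it is a variance. So $z\ge(n-1)r/(1-r^2)$, a Bessel ratio bound found in \citet{Amos}. Integration by parts gives
\[
\log\Phi(z)=zr-\int_0^{r}z(r_1)\,dr_1\le zr+\frac{n-1}2\log(1-r^2).
\]
Put $y=\sqrt{tt'}/(n-1)$. We use $t+t'\ge2\sqrt{tt'}$ and $\log\frac{1-r^2}{1-R^2}\le\frac{R^2-r^2}{1-R^2}$. The logarithm of the ratio is then at most
\[
-\tfrac12\log(1-R^2)+\frac{n-1}{1-R^2}\Big[yR(r-R)+\frac{R^2-r^2}2\Big].
\]
The bracket is largest at $r=yR$, where it equals $R^2(y-1)^2/2$.
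\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plant}]
Condition on $v$. In an orthonormal basis of $\mathbb R^S$ starting with $v$,
\[
W_S=\begin{pmatrix}t&\sqrt t\,g^\top\\ \sqrt t\,g&W'\end{pmatrix}.
\]
Here $t\in J$, $g$ is standard Gaussian in $\mathbb R^{m-1}$, and $W'$ is Wishart with $n$ degrees of freedom. The law of this matrix is invariant under orthogonal maps fixing $v$. Write the extreme eigenvector, with a suitable sign, as $\hat v=\sqrt{1-\|d\|^2}\,v+d$ with $d\perp v$. Then $d/\|d\|$ is uniform on the unit sphere of $v^\perp\cap\mathbb R^S$. In the original coordinates, $\E\sum_id_i^4/\|d\|^4\le3m/(m^2-1)$.

Let $\cE$ be the event that
\[
\|W'-n\Id\|\le C\sqrt{nm},\qquad\big|\|g\|^2/m-1\big|\le m^{-1/4},\qquad\sum_id_i^4\le\|d\|^4\sqrt L/m.
\]
By \eqref{eq:ds} and the Chebyshev and Markov inequalities, $\QQ(\cE)\to1$.

On $\cE$, the matrix $W_S$ differs from $\mathrm{diag}(t,n\Id)$ in norm by at most $C\sqrt{nm}\le CL^{-1/2}n|b|$. Weyl's inequality gives the regularity of $S$ and $\lambda_S-n=(1+o(1))nb$. The eigenvalue equation then gives
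\[
\lambda_S-t=t\,g^\top(\lambda_S\Id-W')^{-1}g=(1+o(1))\frac{mx}b,\qquad\|d\|^2\le t\,\|(\lambda_S\Id-W')^{-1}g\|^2\le\frac CL.
\]
Between $t$ and $\lambda_S$, the derivative of $\lambda\mapsto nI(\lambda/n)$ is $(1+o(1))b/(2x)$. Hence $H(S)=h+m/2+o(m)$.

Finally, put $D=S\setminus U$. We have $N\|v_D\|^2\le KjL$. By the Cauchy--Schwarz inequality,
\[
N\|d_D\|^2\le N\Big(j\sum_id_i^4\Big)^{1/2}\le CL^{1/4}\sqrt{jm}\le CL^{-1/4}(jL+m).
\]
Expanding the square gives $N\big|\|\hat v_D\|^2-\|v_D\|^2\big|=o(jL+m)$. By \eqref{eq:sub}, also $N\big|q_U-\|\hat v_U\|^2\big|\le CL^{-1/2}N\|\hat v_D\|^2=o(jL+m)$. These two bounds prove the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
If $|mv_i^2-1|\le c_0$ for all $i$, then $\|v_U\|^2\le\alpha+c_0\min\{\alpha,1-\alpha\}$. For small $c_0$, \eqref{eq:psi} then shows that $v\in\cS(0)$. This applies to the direction of a standard Gaussian vector whose squared coordinates all lie in $[1,1+c_0]$. Hence $K_m\ge e^{-Cm}$.

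For the second claim it suffices to prove $\sigma(\cS(-\delta))\ge(1-o(1))\sigma(\cS(\delta))$. Use the coordinates $y_i=v_i^2$. Their density on the simplex is proportional to $\prod_iy_i^{-1/2}$. On $\cS(\delta)$, \eqref{eq:psi} shows that every $y_i$ is at least $c/m$ and that the $k$th largest is at most $C/\sqrt{km}$. In particular $\|y\|^2\le C\log(em)/m$.

Let $\tau=C_2\delta$, with $C_2$ a large constant, and define
\[
\Psi(y)_i=y_i-\tau(my_i^2-\|y\|^2).
\]
Since $\tau m\to0$, $\Psi$ maps the simplex into itself and preserves the order of the coordinates. Its derivative differs from the identity by $2\tau(m\,\mathrm{diag}(y)-\one y^\top)$, whose nuclear norm is at most $4\tau m=o(1)$. So $\Psi$ is injective on the simplex, with Jacobian $1+o(1)$ there. On $\cS(\delta)$ we have $\Psi(y)_i/y_i\le1+C\tau\log(em)$, and hence
\[
\prod_i\Psi(y)_i^{-1/2}\ge(1-o(1))\prod_iy_i^{-1/2}.
\]
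It therefore remains to show that $\Psi$ maps $\cS(\delta)$ into $\cS(-\delta)$.

Let $U$ index the $k=\alpha m$ largest coordinates of $y$, and put $q=\sum_{i\in U}y_i\ge\alpha$. Then $\sum_{i\in U}y_i^2\ge q^2/k$ and $\sum_{i\notin U}y_i^2\le q(1-q)/k$. So $\Psi$ lowers the mass of $U$ by
\[
\tau\Big[(m-k)\sum_{i\in U}y_i^2-k\sum_{i\notin U}y_i^2\Big]\ge\frac{\tau q(q-\alpha)}\alpha\ge0.
\]
If $q\le\psi(\alpha)-\delta(1-\alpha)$, the required constraint already holds. Otherwise, \eqref{eq:psi} and $\delta=o(1/m)$ give $q\ge c\sqrt\alpha$ and $q-\alpha\ge c\sqrt\alpha(1-\alpha)$. The decrease is then at least $c\tau(1-\alpha)\ge2\delta(1-\alpha)$, provided that $C_2$ is large. In both cases the $k$ largest coordinates of $\Psi(y)$ sum to at most $\psi(\alpha)-\delta(1-\alpha)$.
\end{proof}

\end{document}
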